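\documentclass[a4paper,12pt]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\C}{{\mathcal C}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\U}{{\mathcal U}}

\numberwithin{equation}{section}

\begin{document}

\title[Clusters and strictly ergodic models]{Clusters and strictly ergodic
models for infinite measure-preserving systems}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A short proof is given of Yuasa's theorem that every ergodic automorphism of a
non-atomic, infinite Lebesgue space has a minimal model on a locally compact
Cantor set whose invariant Radon measure is unique up to scaling. Since the
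total measure is infinite, the visits of almost every orbit to a set of finite
measure fall into finite clusters. Repeated removal of the atypical clusters
leaves a compact set. The model is obtained by declaring the translates of this
set open and passing to the support of the measure.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

The subject of this note is the realization of an ergodic system by a minimal
homeomorphism with only one invariant measure. For probability measures, such a
realization on a Cantor set is due to R.~I.~Jewett~\cite{Jewett} in the weakly
mixing case and to W.~Krieger~\cite{Krieger} in general. G.~Hansel and
J.~P.~Raoult~\cite{HR} and B.~Weiss~\cite{Weiss} approached it through uniform
partitions. H.~Yuasa~\cite{Y1} proved the counterpart for infinite measures, in
which the space is a locally compact Cantor set and the invariant Radon measure
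is unique up to scaling. He later proved a relative version~\cite{Y2}, which
starts from a given strictly ergodic factor. For group actions, locally compact
models with a Radon measure were constructed by F.~Hoareau and
F.~Le~Ma\^{\i}tre~\cite{HL}, and minimal compact models of free non-singular
actions by Y.~Hartman and T.~Zimhoni~\cite{HZ}; neither result asserts
uniqueness of the measure. A.~I.~Danilenko and M.~I.~Vieprik~\cite{DV} obtained
minimal, uniquely ergodic, locally compact models for actions of rank one.

The only earlier proof of Yuasa's theorem known to us is the original one. It
develops Kakutani--Rohlin towers and Hopf's ergodic theorem on their fibers,
and characterizes unique ergodicity by means of the ergodic decomposition. One
induction, which erases the names of bad fibers, produces a uniform partition.
A second induction, which copies good names onto bad fibers, produces uniform
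refinements and is applied infinitely many times. The model is the inverse
limit of the associated subshifts.

We prove the same statement, Theorem~\ref{main}, by a single induction which
only removes points from a set. Two observations make this possible. First,
towers need not be built. If the visits of a typical orbit to a set of finite
measure are cut at every gap longer than $n$, then the pieces, which we call
{\em clusters}, are finite, and the averages over them form a reverse
martingale (Lemma~\ref{ergodic}). Second, names need not be copied. The
translates of any set of positive measure cover almost all of the space, so
nothing is lost by shrinking the set, and every member of a countable generating
algebra can be treated by discarding bad clusters (Lemma~\ref{core}). The gaps
between the clusters also ensure that the remaining compact set meets each of
its translates in a relatively clopen set. This gives the topology of the model
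directly (Proposition~\ref{model}). Beyond basic measure theory and topology, we
use only the reverse martingale theorem and the Lusin--Souslin theorem. In
particular, the Jewett--Krieger theorem is not used. We make no claim about the
relative theorem of \cite{Y2}.

Several ingredients are borrowed. Discarding bad pieces of orbits is the device
of the first induction in \cite[Section~4]{Y1}. Cutting at long gaps resembles
the marker method of M.~Keane and M.~Smorodinsky~\cite{KS}, and it appears in
\cite[Section~4]{Y2}, in the form of return words, for subshifts already known
to be almost minimal. The martingale treatment of averages over increasing
finite equivalence classes is classical; compare A.~M.~Vershik~\cite{Vershik}.
So are the deduction of unique ergodicity from everywhere convergent averages
\cite{Oxtoby} and the refinement of a topology by making closed sets open
\cite[Section~13]{Kechris}.

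\section{Ergodic theorem on clusters}\label{clusters}

Until Theorem~\ref{main}, $S$ is a homeomorphism of a Cantor set $\Omega$, and
$\mu$ is a non-atomic, $\sigma$-finite, $S$-invariant Borel measure on $\Omega$
with $\mu(\Omega)=\infty$. We assume that $\mu$ is {\em ergodic}, i.e.\ every
invariant Borel set is null or conull. If $0<\mu(L)<\infty$, we write
$\mu(C\,|\,L)=\mu(C\cap L)/\mu(L)$. Relations between sets are exact unless a
measure is mentioned.

A set of integers is {\em $n$-connected} if any two successive elements of it
differ by at most $n$. Given a Borel set $L\subset\Omega$, $x\in L$ and
$n\in\N$, let $I_n^L(x)$ be the largest $n$-connected subset of
$\{i\in\Z : S^ix\in L\}$ containing $0$. We call $\{S^ix : i\in I_n^L(x)\}$ the
{\em $n$-cluster} of $x$ in $L$. Clearly,
\begin{equation}\label{shift}
I_n^L(S^ix)=I_n^L(x)-i\quad\text{for all } i\in I_n^L(x).
\end{equation}
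Hence the $n$-clusters form a partition of $L$, which becomes coarser as $n$
grows. The cluster is said to be {\em bounded} if $I_n^L(x)$ is finite. In that
case, the {\em frequency} of a Borel set $C$ in the cluster is
\[
f_n^L(C,x)=\frac{\#\{i\in I_n^L(x) : S^ix\in C\}}{\# I_n^L(x)}.
\]
On unbounded clusters we put $f_n^L(C,x)=0$. By \eqref{shift}, both
$\#I_n^L(x)$ and $f_n^L(C,x)$ are constant on each $n$-cluster.

For a finite set $I\ni 0$, whether $I_n^L(x)=I$ depends only on which of the
points $S^ix$ with $\min I-n\le i\le\max I+n$ belong to $L$. Therefore the set
\[
L(n,I)=\{x\in L : I_n^L(x)=I\}
\]
is Borel, and it is clopen if $L$ is clopen. In particular, $f_n^L(C,\cdot)$ is
a Borel function.

\begin{lemma}\label{average}
Let $\rho$ be any $S$-invariant Borel measure on $\Omega$, let $L$ be a Borel set
with $\rho(L)<\infty$, and let $n\in\N$. If the $n$-cluster in $L$ of
$\rho$-a.e.\ $x\in L$ is bounded, then for every Borel set $C$,
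\[
\int_L f_n^L(C,x)\,d\rho(x)=\rho(C\cap L).
\]
\end{lemma}

\begin{proof}
Let $I$ run over the finite subsets of $\Z$ with $\min I=0$. By \eqref{shift},
$S^iL(n,I)=L(n,I-i)$ for $i\in I$. Every finite set of integers containing $0$
equals $I-i$ for exactly one such pair $(I,i)$, so the sets $S^iL(n,I)$ partition
$L$ up to a $\rho$-null set. Since $\rho$ is invariant and the frequency is
constant on clusters,
\begin{align*}
\int_L f_n^L(C,x)\,d\rho(x)
&=\sum_I \#I\int_{L(n,I)} f_n^L(C,x)\,d\rho(x)\\
&=\sum_I\sum_{i\in I}\rho\bigl(C\cap S^iL(n,I)\bigr)=\rho(C\cap L).\qedhere
\end{align*}
\end{proof}

Recall the reverse martingale theorem \cite[Section~4.7]{Durrett}: if
$\F_1\supset\F_2\supset\cdots$ are sub-$\sigma$-algebras in a probability space
and $g$ is integrable, then ${\mathbb E}(g\,|\,\F_n)$ converges almost
everywhere to ${\mathbb E}(g\,|\,\bigcap_n\F_n)$.

\begin{lemma}\label{ergodic}
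Let $L$ and $C$ be Borel sets with $0<\mu(L)<\infty$. Then, for $\mu$-a.e.\
$x\in L$, the $n$-cluster of $x$ in $L$ is bounded for every $n$, and
\[
\lim_{n\to\infty}f_n^L(C,x)=\mu(C\,|\,L).
\]
\end{lemma}

\begin{proof}
Fix $n$. Put $U=\bigcup_{|i|\le n}S^iL$ and $D=\bigcap_{j\ge0}S^{-j}U$. If
$I_n^L(x)$ is unbounded above, then $x\in D$. Since $D\subset S^{-1}D$, the
union $\bigcup_{k\ge0}S^{-k}D$ is increasing, so it is an invariant set of
measure $\mu(D)\le\mu(U)<\infty$. It cannot be conull, because
$\mu(\Omega)=\infty$. Hence $\mu(D)=0$. The same argument for $S^{-1}$ shows that
$I_n^L(x)$ is bounded below for a.e.\ $x\in L$. This proves the first assertion.

Let $\F_n$ be the $\sigma$-algebra of those Borel subsets of $L$ which are unions
of $n$-clusters. The function $f_n^L(C,\cdot)$ is $\F_n$-measurable, and
$f_n^L(C\cap E,\cdot)={\mathbf 1}_E\,f_n^L(C,\cdot)$ for $E\in\F_n$.
Lemma~\ref{average}, applied to $C\cap E$, therefore shows that
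\[
f_n^L(C,\cdot)={\mathbb E}({\mathbf 1}_C\,|\,\F_n)
\]
with respect to the probability measure $\mu(\,\cdot\,|\,L)$ on $L$. The
$\sigma$-algebras $\F_n$ decrease. Two points of $L$ on the same orbit lie in the
same $n$-cluster for large $n$, so every $E\in\bigcap_n\F_n$ satisfies
$E=L\cap\bigcup_{i\in\Z}S^iE$. By ergodicity, $\mu(E\,|\,L)$ is $0$ or $1$. The
reverse martingale theorem gives the second assertion.
\end{proof}

\section{A strictly ergodic topology}\label{topology}

We use the terminology of \cite{Y1}. A {\em locally compact Cantor set} is a
non-compact, locally compact, metrizable space $X$ whose one-point
compactification is a Cantor set. Equivalently, $X$ is a non-compact Hausdorff
space which has no isolated points and has a countable base of compact open
sets. (These sets and the complements of their finite unions form a countable
clopen base of the compactification.) Together with a homeomorphism all of whose
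two-sided orbits are dense, such a space is a {\em locally compact Cantor minimal
system}. A {\em Radon measure} is a nonzero Borel measure which is finite on
compact sets.

\begin{definition}\label{defcore}
A compact set $K\subset\Omega$ with $0<\mu(K)<\infty$ is called a {\em uniform
core} if the following conditions hold:
\begin{enumerate}
\item\label{overlap}
for each $j\in\Z$, there is a clopen set $C\subset\Omega$ such that
$K\cap S^{-j}K=K\cap C$;
\item\label{everywhere}
there is a sequence $\{n_k\}_{k\in\N}$ of positive integers such that all
$n_k$-clusters in $K$ are bounded and
$\lim_{k\to\infty}f_{n_k}^K(C,x)=\mu(C\,|\,K)$ for every clopen set
$C\subset\Omega$ and {\em every} $x\in K$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{model}
Suppose that a uniform core exists. Then there are an invariant, conull Borel set
$X\subset\Omega$ and a topology on $X$, with the same Borel sets as the relative
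topology, for which $(X,S)$ is a locally compact Cantor minimal system and $\mu$
is its only invariant Radon measure up to scaling.
\end{proposition}

\begin{proof}
Let $K$ be a uniform core. Put $Z=\bigcup_{j\in\Z}S^jK$ and
\[
\U=\{C\cap S^jK : C\subset\Omega\text{ clopen},\ j\in\Z\}.
\]
This family is countable, covers $Z$ and is permuted by $S$. By
condition~\eqref{overlap}, any member of $\U$ meets $S^jK$ in a set of the form
$C\cap S^jK$ with $C$ clopen. It follows that $\U$ is closed under finite
intersections, so that it is a base of a topology on $Z$, and that this topology
induces on each $S^jK$ its original compact topology. Thus the members of $\U$
are compact and open in $Z$, and $S$ is a homeomorphism of $Z$. The new topology
is finer than the relative one, and hence Hausdorff. It has the same Borel sets,
because $\U$ consists of countably many Borel subsets of $\Omega$.

Let $X$ be what remains of $Z$ after all the $\mu$-null members of $\U$ are
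removed. Then $X$ is closed in $Z$, invariant and, by ergodicity, conull. The
nonempty sets $U\cap X$ with $U\in\U$ form a countable base of $X$ consisting of
compact open sets of finite positive measure. Hence $\mu$ is a Radon measure on
$X$. Since $\mu$ is infinite, $X$ is not compact; since $\mu$ is non-atomic, $X$
has no isolated points. So $X$ is a locally compact Cantor set.

To prove minimality, let $x\in X$ and let $U\in\U$ meet $X$. Write
$U=S^j(C\cap K)$ with $C$ clopen; then $\mu(C\,|\,K)>0$. The orbit of $x$
contains a point $x'\in K$. By condition~\eqref{everywhere},
$f_{n_k}^K(C,x')>0$ for large $k$. Hence the orbit meets $C\cap K$, and so it
meets $U\cap X$.

Finally, let $\rho$ be an invariant Radon measure on $X$. Extend it by zero to a
Borel measure on $\Omega$. As $K\cap X$ is compact in $X$, we have
$\rho(K)<\infty$. Lemma~\ref{average}, condition~\eqref{everywhere} and bounded
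convergence give, for every clopen set $C\subset\Omega$,
\[
\rho(C\cap K)=\lim_{k\to\infty}\int_K f_{n_k}^K(C,x)\,d\rho(x)
=c\,\mu(C\cap K),\qquad\text{where } c=\frac{\rho(K)}{\mu(K)}.
\]
The clopen sets form an algebra generating the Borel sets, so $\rho=c\mu$ on $K$.
By invariance, $\rho=c\mu$ on every $S^jK$, and therefore on $X$.
\end{proof}

\section{Uniform cores}\label{construction}

In this section, we construct a uniform core and deduce the model theorem.

\begin{lemma}\label{core}
Let $A\subset\Omega$ be a clopen set and let $0<\epsilon<\mu(A)<\infty$. Then
there is a uniform core $K\subset A$ with $\mu(A\setminus K)<\epsilon$.
\end{lemma}

\begin{proof}
Enumerate the clopen subsets of $\Omega$ as $C_1,C_2,\dots$. We choose clopen sets
$A=L_1\supset L_2\supset\cdots$ of positive measure and integers
$0=n_0<n_1<\cdots$ as follows. Suppose that $L_k$ and $n_{k-1}$ are given. By
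Lemma~\ref{ergodic}, there is $n_k>n_{k-1}$ such that, for all $x\in L_k$ outside
a set of measure less than $2^{-k}\epsilon$, the $n_k$-cluster of $x$ in $L_k$ is
bounded and
\begin{equation}\label{good}
\bigl|f_{n_k}^{L_k}(C_m,x)-\mu(C_m\,|\,L_k)\bigr|<\frac1k
\quad\text{for } 1\le m\le k.
\end{equation}
Consequently, for a sufficiently large integer $M_k$, the set
\[
L_{k+1}=\{x\in L_k : \#I_{n_k}^{L_k}(x)\le M_k
\text{ and \eqref{good} holds}\}
\]
satisfies $\mu(L_k\setminus L_{k+1})<2^{-k}\epsilon$. Summing these bounds gives
$\mu(L_{k+1})>\mu(A)-\epsilon>0$. The set $L_{k+1}$ is a union of $n_k$-clusters
in $L_k$. It is also clopen: only finitely many $n_k$-connected sets $I\ni0$ have
at most $M_k$ elements, and on each of the corresponding clopen sets
$L_k(n_k,I)$ the frequencies in \eqref{good} are locally constant.

The set $K=\bigcap_kL_k$ is compact, and $\mu(A\setminus K)<\epsilon$, so that
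$0<\mu(K)<\infty$. We claim that
\begin{equation}\label{survive}
I_{n_k}^K(x)=I_{n_k}^{L_k}(x)\quad\text{for all } x\in K\text{ and }k\in\N.
\end{equation}
Put $I=I_{n_k}^{L_k}(x)$ and $F=\{S^ix : i\in I\}$, so that $F\subset L_k$.
Suppose that $F\subset L_l$ for some $l\ge k$. Since $I$ is $n_l$-connected and
contains $0$, the set $F$ lies in the $n_l$-cluster of $x$ in $L_l$. That whole
cluster lies in $L_{l+1}$, because $x\in L_{l+1}$. By induction, $F\subset K$,
and so $I\subset I_{n_k}^K(x)$. The reverse inclusion holds because
$K\subset L_k$. This proves \eqref{survive}.

Given $j\in\Z$, take $k$ with $n_k\ge|j|$. If $x\in K$ and $S^jx\in L_k$, then
$j\in I_{n_k}^{L_k}(x)$, and \eqref{survive} gives $S^jx\in K$. Thus
$K\cap S^{-j}K=K\cap S^{-j}L_k$, which proves condition~\eqref{overlap} of
Definition~\ref{defcore}.

Since $K\subset L_{k+1}$, it follows from \eqref{survive} that every $n_k$-cluster
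in $K$ is bounded, and from \eqref{good} that
\[
\bigl|f_{n_k}^K(C_m,x)-\mu(C_m\,|\,L_k)\bigr|<\frac1k
\quad\text{for all }x\in K\text{ and }k\ge m.
\]
As $L_k$ decreases to $K$, we have $\mu(C_m\,|\,L_k)\to\mu(C_m\,|\,K)$. This
proves condition~\eqref{everywhere}.
\end{proof}

An {\em infinite measure-preserving system} $(Y,\C,\nu,T)$ consists of a measure
space isomorphic to $\R$ with Lebesgue measure and a bi-measurable,
measure-preserving bijection $T$ of it. Isomorphisms are understood modulo null
sets, and $\B_\mu$ denotes the completion of the Borel $\sigma$-algebra with
respect to $\mu$. We shall use the Lusin--Souslin theorem
\cite[Corollary~15.2]{Kechris}: an injective Borel map between standard Borel
spaces has a Borel image and is a Borel isomorphism onto it.

\begin{theorem}[Yuasa \cite{Y1}]\label{main}
Every ergodic, infinite measure-preserving system $(Y,\C,\nu,T)$ is isomorphic to
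a system $(X,\B_\mu,\mu,S)$, where $(X,S)$ is a locally compact Cantor minimal
system and $\mu$ is, up to scaling, its only invariant Radon measure.
\end{theorem}

\begin{proof}
Identify $(Y,\C,\nu)$ with the real line, and choose a conull Borel set $Y_0$ on
which $T$ and $T^{-1}$ are Borel. Replacing $Y$ with the invariant, conull Borel
set $\bigcap_{i\in\Z}T^iY_0$, we may assume that $T$ is a Borel automorphism of
$Y$. Let $B_1,B_2,\dots$ be the nonempty, bounded open intervals with rational
endpoints. On the Cantor set $\Omega=\{0,1\}^{\N\times\Z}$, let $S$ be the shift
$(Sx)_{m,i}=x_{m,i+1}$, and define
\[
\phi:Y\to\Omega,\qquad \phi(y)_{m,i}={\mathbf 1}_{B_m}(T^iy).
\]
This map is Borel and injective, and $\phi\circ T=S\circ\phi$. Put
$\mu=\nu\circ\phi^{-1}$. By the Lusin--Souslin theorem, $\phi$ is an isomorphism
from $(Y,\C,\nu,T)$ to $(\Omega,\B_\mu,\mu,S)$. In particular, $\mu$ satisfies
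the assumptions of Section~\ref{clusters}.

The clopen set $A=\{x\in\Omega : x_{1,0}=1\}$ has measure equal to the length of
$B_1$, which is finite and positive. By Lemma~\ref{core}, it contains a uniform
core. Let $X$ be given by Proposition~\ref{model}. Since $X$ is invariant and
conull, and its Borel sets are those inherited from $\Omega$, the map $\phi$ is
an isomorphism from $(Y,\C,\nu,T)$ to $(X,\B_\mu,\mu,S)$.
\end{proof}

\end{document}
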